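\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,longtable}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oKv}{\overline{K_{v}}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hmax}{\hat{h}_{\max}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The house of imaginary points on Drinfeld modules]
{On the house of points of Drinfeld modules: a sharp
Schinzel--Zassenhaus inequality for imaginary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the analogue of the Schinzel--Zassenhaus conjecture for the imaginary
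points of an arbitrary Drinfeld module of generic characteristic over a global
function field. These are the points whose local degrees over the $t$-torsion
field, at the infinite and the bad places, have a common divisor $\ell\geq2$
prime to the characteristic. In rank $r$, the logarithmic house of such a point
of degree $D$ is at least $\ell/(q^{r}D)$. The constant does not depend on the
base field or on the coefficients of the module, and it is best possible for all
$q$, $r$ and $\ell$. For integral points, half of this bound holds already for
the quadratic mean of the local heights. Neither complex multiplication nor
supersingular reduction is assumed. We do not settle the problem for points
that are not imaginary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $\alpha$ be a nonzero algebraic integer of degree $D$ that is not a root of
unity, with conjugates $\alpha_{1},\ldots,\alpha_{D}$. Lehmer's
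problem~\cite{Le33} asks for an absolute constant $c>0$ such that
\[ \frac{1}{D}\sum_{i=1}^{D}\log^{+}|\alpha_{i}|\geq \frac{c}{D}. \]
Dobrowolski~\cite{Do79} obtained this up to a factor $(\log\log D/\log D)^{3}$.
Schinzel and Zassenhaus~\cite{SZ65} asked for the weaker inequality in which the
mean is replaced by the maximum, that is, by the logarithm of the \emph{house} of
$\alpha$. Their question was answered by Dimitrov~\cite{Di19}, who proved
\[ \max_{i}\log|\alpha_{i}|\geq \frac{\log 2}{4D}. \]

Both theorems rest on the fact that the $p$th power map of the multiplicative
group lifts Frobenius. Congruences of this kind also underlie the extensions to
polynomial dynamics over number fields by Habegger and Schmidt~\cite{HS21} and by
Mello~\cite{Me26}; see also \cite{HS26}. The purpose of this paper is to prove an
inequality of Schinzel--Zassenhaus type, with the optimal constant, for a class
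of points on Drinfeld modules. Here no lift of Frobenius is available in general.

\subsection{The problem in function fields}

Let $k:=\FF_{q}(\theta)$, where $q$ is a power of a prime $p$, and let $K$ be a
finite extension of $k$. Let $\phi$ be a Drinfeld $\FF_{q}[t]$-module of rank
$r\geq1$ over $K$, given by
\[ \phi_{t}(X)=\theta X+a_{1}X^{q}+\cdots+a_{r}X^{q^{r}}\in K[X],
   \qquad a_{r}\neq0. \]
From now on logarithms are taken to the base $q$.

\subsubsection{Canonical heights}
Each place $v$ of $K$ has a weight $n_{v}$ and a local canonical height
$\lambda_{v}\colon\oKv\to[0,\infty)$, which takes over the role of
$\log^{+}|\cdot|$ (see \S\ref{S:Prelim}). Let $x\in\oK$ have degree $D$ over $K$.
Let $x_{v,1},\ldots,x_{v,D}$ be the roots in $\oKv$ of its minimal polynomial,
repeated according to multiplicity. We put
\[ \Lambda_{v}(x):=\max_{i}\lambda_{v}(x_{v,i}), \]
and we define the canonical height and the logarithmic house of $x$ by
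\[ \hh(x):=\frac{1}{D}\sum_{v}n_{v}\sum_{i=1}^{D}\lambda_{v}(x_{v,i}),
   \qquad \hmax(x):=\sum_{v}n_{v}\Lambda_{v}(x). \]
We call $x$ \emph{integral} if $\Lambda_{v}(x)=0$ at every finite place. For
integral $x$ and $K=k$, the number $\hmax(x)$ is the largest value of
$\lambda_{\infty}$ on the conjugates of $x$.

Denis~\cite{De92} conjectured that $\hh(x)\geq c/D$ for all non-torsion $x$, with
$c>0$ depending only on $\phi$ and $K$. Since $\hmax\geq\hh$, his conjecture
contains the Schinzel--Zassenhaus problem for $\phi$:
\begin{equation}\label{E:SZ}
 \hmax(x)\geq c/D \quad\hbox{for all non-torsion } x\in\oK.
\end{equation}

\subsubsection{Known bounds}
Denis~\cite{De92} proved a bound of Dobrowolski's shape for separable points of
the Carlitz module. Demangos~\cite{Dem18} obtained such bounds for modules with
sufficiently many supersingular primes. Bosser and Galateau~\cite{BG19} treated
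modules with complex multiplication, and for a general $\phi$ they gave a lower
bound that is polynomial in $1/D$. Ghioca~\cite{Gh07} bounded the local heights
from below in terms of ramification, and showed that the local form of Denis's
conjecture is false. Stronger results are known for points in special fields,
such as abelian extensions \cite{DP08,Bau15}. None of the general estimates above
reaches the order $1/D$, even for the Carlitz module.

\subsection{The case of imaginary points}

Let $S$ be the finite set consisting of the infinite places of $K$ and the
finite places at which $\phi$ does not have potentially good reduction. Let
$\ell\geq2$ be an integer prime to $p$. We call $x$ \emph{$\ell$-imaginary} if,
for each $v\in S$, all irreducible factors of its minimal polynomial over
$K_{v}(\phi[t])$ have degree divisible by $\ell$. For $\ell=2$ this is modelled
on the condition that a polynomial has only quadratic factors over the real
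numbers. It is a local condition at finitely many places.

Our main result, Theorem~\ref{T:Main}, establishes (\ref{E:SZ}) for these points:
every $\ell$-imaginary point of degree $D$ satisfies
\begin{equation}\label{E:IntroMain}
 \hmax(x)\geq\frac{\ell}{q^{r}D}.
\end{equation}
For all $q$, $r$ and $\ell$ there is a Drinfeld module with infinitely many points
for which this is an equality (Proposition~\ref{P:Sharp}). If $x$ is also
integral, then the maximum can be replaced by the quadratic mean:
\begin{equation}\label{E:IntroQuad}
 \Bigl(\frac{1}{D}\sum_{v\mid\infty}n_{v}\sum_{i=1}^{D}
 \lambda_{v}(x_{v,i})^{2}\Bigr)^{1/2}\geq\frac{\ell}{2q^{r}D}.
\end{equation}
Up to the constant, this lies between (\ref{E:SZ}) and Denis's conjecture, which
concerns the arithmetic mean. We deduce that
$\hh(x)\geq (q^{r}[K:k])^{-1}D^{-3/2}$ for all imaginary points when $\phi$ has
potentially good reduction at every finite place. We also bound explicitly, and
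independently of $a$, the number of irreducible factors of $\phi_{a}(X)-x$.

These results fall short of the full conjectures in two ways. First, we do not
prove (\ref{E:SZ}) for points that are not imaginary. For example, we say nothing
about a point with a conjugate in $K_{v}(\phi[t])$ for some $v\in S$. Second, we
do not prove Denis's conjecture even for imaginary points.

The general strategy is due to Dimitrov~\cite{Di19}. One attaches to $x$ a radical
that is an irrational power series with integral coefficients, and one estimates
its Hankel determinants as in the rationality criteria of P\'olya and Bertrandias
(see \cite{Pol28} and \cite[Ch.~5]{Am75}). We take the $\ell$th root of the
minimal polynomial itself. In characteristic $p$ this creates no denominators, so
no congruence is needed. The difficulty lies in the analytic continuation, because
at a place of $S$ the points of small local height are spread over many disjoint
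discs. In \S\ref{S:Discs} we group the conjugates of $x$ into discs of small local
height, each containing a multiple of $\ell$ of them. At an infinite place these
discs can be enlarged by the factor $q$ while the bound for the local height is
multiplied only by $q^{r}$. In \S\ref{S:Hankel} this enlargement yields a saving
in the Hankel determinants, and in \S\ref{S:Main} we conclude by the product
formula.

\section{Preliminaries}\label{S:Prelim}

\subsection{Notation}

The following symbols are fixed throughout.

\begin{longtable}{p{0.8truein}@{\hspace{5pt}$=$\hspace{5pt}}p{3.9truein}}
$k$ & $\FF_{q}(\theta)$, with $|\theta|_{\infty}=q$ and $|P|_{P}=q^{-\deg P}$ for
each prime $P$ of $\FF_{q}[\theta]$.\\
$K$ & a finite extension of $k$.\\
$K_{v}$, $k_{v}$ & the completions of $K$ and $k$ at a place $v$ of $K$.\\
$|\cdot|_{v}$ & the absolute value on an algebraic closure $\oKv$ that extends
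the one on $k_{v}$.\\
$n_{v}$ & $[K_{v}:k_{v}]/[K:k]$.\\
$B(\alpha,\rho)$ & the disc $\{z\in\oKv : |z-\alpha|_{v}\leq\rho\}$.\\
$f$, $f^{n}$ & the polynomial $\phi_{t}(X)$ and its $n$th iterate.\\
$Q$ & $q^{r}$, the degree of $f$.\\
$c_{v}$ & $|a_{r}|_{v}^{-1/(Q-1)}$.\\
$\phi[t^{n}]$ & the set of roots of $f^{n}$. The union over $n$ is
$\phi[t^{\infty}]$.\\
\end{longtable}

The product formula reads $\sum_{v}n_{v}\log|\alpha|_{v}=0$ for
$\alpha\in K^{\times}$. We shall use that
\begin{equation}\label{E:Weights}
 \sum_{v}n_{v}\log c_{v}=0\qquad\hbox{and}\qquad\sum_{v\mid\infty}n_{v}=1.
\end{equation}

\subsection{Local heights}

We recall the local heights of \cite{De92,Po95}. The function
$\log^{+}|f(y)|_{v}-Q\log^{+}|y|_{v}$ is bounded on $\oKv$. By a telescoping sum,
the limit
\[ \lambda_{v}(y):=\lim_{n\to\infty}Q^{-n}\log^{+}|f^{n}(y)|_{v} \]
exists, and $\lambda_{v}(y)-\log^{+}|y|_{v}$ is bounded. The automorphisms of
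$\oKv$ over $K_{v}$ are isometries, so they preserve $\lambda_{v}$. Since $f$ is
$\FF_{q}$-linear, $\lambda_{v}$ is invariant under $\FF_{q}^{\times}$ and satisfies
\begin{equation}\label{E:Ultra}
 \lambda_{v}(y\pm z)\leq\max\{\lambda_{v}(y),\lambda_{v}(z)\},\qquad
 \lambda_{v}(f(y))=Q\lambda_{v}(y).
\end{equation}
It follows that
\begin{equation}\label{E:Homog}
 \lambda_{v}(\phi_{a}(y))=Q^{\deg a}\lambda_{v}(y)
 \quad\hbox{for } 0\neq a\in\FF_{q}[t].
\end{equation}

A place $v$ lies outside $S$ exactly when there is $u\in\oKv^{\times}$ such that
$u^{-1}f(uX)$ has integral coefficients and a unit as leading coefficient. Then
$|u|_{v}=c_{v}$, and therefore
\begin{equation}\label{E:Good}
 \lambda_{v}(y)=\log^{+}(|y|_{v}/c_{v})\quad\hbox{for } v\notin S.
\end{equation}

\subsection{Imaginary points}

\begin{definition}\label{D:Imag}
Let $\ell\geq2$ be an integer prime to $p$. Let $x\in\oK$ have monic minimal
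polynomial $F\in K[X]$. We say that $x$ is $\ell$-imaginary if, for every $v\in S$,
each irreducible factor of $F$ over $K_{v}(\phi[t])$ has degree divisible
by~$\ell$.
\end{definition}

We do not assume that $x$ is separable over $K$. As $S$ is not empty, the degree
of an $\ell$-imaginary point is a multiple of $\ell$.

\begin{lemma}\label{L:ProP}
Let $x$ be $\ell$-imaginary and let $v\in S$. Then each irreducible factor of $F$
over $E_{v}:=K_{v}(\phi[t^{\infty}])$ has degree divisible by $\ell$, and has at
least two distinct roots.
\end{lemma}

\begin{proof}
The polynomial $f^{n}$ is separable, and $\phi[t^{n}]$ is a free
$\FF_{q}[t]/(t^{n})$-module of rank $r$. So $E_{v}$ is Galois over
$K_{v}(\phi[t])$, and its group embeds in the kernel of
$\mathrm{GL}_{r}(\FF_{q}[\![t]\!])\to\mathrm{GL}_{r}(\FF_{q})$. This kernel is a
pro-$p$ group. A monic irreducible polynomial over $K_{v}(\phi[t])$ splits over
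$E_{v}$ into distinct irreducible factors that are permuted transitively by the
Galois group. They have equal degrees, and their number is a power of $p$. Since
$\ell$ is prime to $p$, the first assertion follows. The second holds because an
irreducible polynomial with only one root has degree a power of $p$.
\end{proof}

\section{Discs around the conjugates}\label{S:Discs}

\subsection{Discs of small local height}

The first lemma shows that a local height bound at a point extends to a disc
containing its conjugates over $E_{v}$.

\begin{lemma}\label{L:Cluster}
Let $y,y'\in\oKv$ be conjugate over $E_{v}$. Then
$\lambda_{v}(z)\leq\lambda_{v}(y)$ for every $z\in B(y,|y-y'|_{v})$.
\end{lemma}

\begin{proof}
Let $\zeta\in\phi[t^{\infty}]$. Since $\zeta\in E_{v}$, we have
$|y-\zeta|_{v}=|y'-\zeta|_{v}$, and so $|y-y'|_{v}\leq|y-\zeta|_{v}$. Hence
$|z-\zeta|_{v}\leq|y-\zeta|_{v}$. Multiplying over $\zeta\in\phi[t^{n}]$ gives
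$|f^{n}(z)|_{v}\leq|f^{n}(y)|_{v}$ for all $n$.
\end{proof}

\begin{lemma}\label{L:Enlarge}
Let $v$ be an infinite place. If $\lambda_{v}\leq g$ on $B(\alpha,\rho)$, then
$\lambda_{v}\leq Qg$ on $B(\alpha,q\rho)$.
\end{lemma}

\begin{proof}
By (\ref{E:Ultra}) we have $\lambda_{v}\leq g$ on $B(0,\rho)$. Let
$0<|z|_{v}\leq q\rho$. The reciprocals of the roots of $f(X)-z$ have sum
$\theta/z$, and $|\theta|_{v}=q$. So some root $w$ satisfies
$|w|_{v}\leq|z|_{v}/q\leq\rho$. Thus $\lambda_{v}(z)=Q\lambda_{v}(w)\leq Qg$, and
(\ref{E:Ultra}) gives $\lambda_{v}(\alpha+z)\leq Qg$.
\end{proof}

\subsection{Construction of the coverings}

In the rest of this section and in the next one, $x$ is an $\ell$-imaginary point
of degree $D$ with minimal polynomial $F$. Roots are always counted with
multiplicity.

\begin{definition}
An $\ell$-covering of $F$ at $v$ is a family of pairwise disjoint discs
\[ B_{j}=B(\alpha_{j},\rho_{j}),\qquad \rho_{j}\in|\oKv^{\times}|_{v},
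   \qquad 1\leq j\leq N, \]
such that every root of $F$ lies in some $B_{j}$, and the number of roots in each
$B_{j}$ is a positive multiple of $\ell$. We write
$g_{j}:=\sup_{z\in B_{j}}\lambda_{v}(z)$.
\end{definition}

Any $\ell$-covering has $N\leq D/\ell$.

\begin{proposition}\label{P:Cover}
At each place $v$ there is an $\ell$-covering of $F$ with
$\max_{j}g_{j}=\Lambda_{v}(x)$. For $v\in S$ it can be chosen so that, in addition,
each $B_{j}$ contains at least $\ell$ roots at which $\lambda_{v}$ equals $g_{j}$.
\end{proposition}

\begin{proof}
Suppose that $v\notin S$. Since $\ell\mid D$, the single disc $B(0,\rho)$ with
$\rho=\max\{c_{v},|x_{v,1}|_{v},\ldots,|x_{v,D}|_{v}\}$ is an $\ell$-covering. By
(\ref{E:Good}) it has $g_{1}=\Lambda_{v}(x)$.

Suppose that $v\in S$, and factor $F$ into irreducible polynomials over $E_{v}$.
For each factor choose a root $y$, and let $\rho$ be the largest distance from $y$
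to a root of the same factor. Then $\rho>0$ by Lemma~\ref{L:ProP}. The disc
$B(y,\rho)$ contains all roots of the factor. There are at least $\ell$ of them,
and all have local height $\lambda_{v}(y)$. By Lemma~\ref{L:Cluster} this is the
supremum of $\lambda_{v}$ on the disc.

Two discs are either nested or disjoint. Let $B_{1},\ldots,B_{N}$ be the distinct
maximal ones among the discs just constructed. Each factor has all of its roots in
a single $B_{j}$. By Lemma~\ref{L:ProP}, the number of roots of $F$ in $B_{j}$ is
therefore a multiple of $\ell$. The other assertions hold because each $B_{j}$ is
one of the discs $B(y,\rho)$.
\end{proof}

\section{Computation on Hankel determinants}\label{S:Hankel}

\subsection{The $\ell$th root of the minimal polynomial}

Since $p\nmid\ell$, the series $1+Z$ has a unique $\ell$th root $(1+Z)^{1/\ell}$ in
$1+Z\FF_{p}[\![Z]\!]$. We put
\[ Y:=X^{D/\ell}\bigl(F(X)/X^{D}\bigr)^{1/\ell}\in K(\!(1/X)\!). \]
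This is the only Laurent series in $1/X$ with leading coefficient $1$ and
$Y^{\ell}=F$, also after extending the coefficient field. For a polynomial $P$, let
$\cL(P)$ be the coefficient of $X^{-1}$ in $PY$. For $M\geq1$ we define
\[ H_{M}:=\det\bigl(\cL(X^{i+i'})\bigr)_{0\leq i,i'<M}\in K. \]

\begin{lemma}\label{L:Nonzero}
We have $H_{M}\neq0$ for infinitely many $M$. If the coefficients of $F$ are
integral at $v$, then $|H_{M}|_{v}\leq1$ for all $M$.
\end{lemma}

\begin{proof}
Kronecker's criterion \cite[Ch.~5]{Am75} states that a series
$\sum_{n\geq0}b_{n}X^{-n-1}$ over a field is a rational function if
$\det(b_{i+i'})_{0\leq i,i'<M}=0$ for all large $M$. The irreducible polynomial $F$
is not an $\ell$th power in $K(X)$, so $Y$ is not rational. This proves the first
assertion. The second holds because the coefficients of $Y$ are polynomials over
$\FF_{p}$ in those of $F$.
\end{proof}

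\subsection{A bound in terms of a covering}

Fix a place $v$ and an $\ell$-covering $B_{1},\ldots,B_{N}$ of $F$ at $v$. We set
\[ \delta(j,j):=\rho_{j},\qquad
   \delta(j,j'):=|\alpha_{j}-\alpha_{j'}|_{v}\quad(j\neq j'). \]
The discs are disjoint, so $\delta(j,j')>\max\{\rho_{j},\rho_{j'}\}$ for $j\neq j'$.
For a tuple $\mathbf{j}=(j_{1},\ldots,j_{M})\in\{1,\ldots,N\}^{M}$ we put
\[ W(\mathbf{j}):=\prod_{1\leq m<m'\leq M}\delta(j_{m},j_{m'}). \]
We also choose $\beta_{j}\in\oKv$ with $|\beta_{j}|_{v}=\rho_{j}$. The next
proposition is a non-archimedean form of P\'olya's inequality~\cite{Pol28}, which
we prove directly.

\begin{proposition}\label{P:Polya}
There is a constant $C>0$, independent of $M$, such that
\[ |H_{M}|_{v}\leq C^{M}\max_{\mathbf{j}}W(\mathbf{j})^{2}. \]
\end{proposition}

\begin{proof}
Let $\ell d_{j}$ be the number of roots of $F$ in $B_{j}$. With $y$ running over
these roots, define
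\[ Y_{j}:=(X-\alpha_{j})^{d_{j}}\prod_{y}
   \Bigl(1-\frac{y-\alpha_{j}}{X-\alpha_{j}}\Bigr)^{1/\ell}
   =\sum_{n\geq0}e_{j,n}(X-\alpha_{j})^{d_{j}-n}. \]
Here $|e_{j,n}|_{v}\leq\rho_{j}^{n}$, since $(1+Z)^{1/\ell}$ has coefficients in
$\FF_{p}$. By uniqueness, $Y=Y_{1}\cdots Y_{N}$ in $\oKv(\!(1/X)\!)$.

Let $R_{j}$ be the sum of the terms of $Y_{j}$ with $n\leq D+2M$, and put
$R:=R_{1}\cdots R_{N}$. This is a rational function whose finite poles lie among
the $\alpha_{j}$, and $Y-R$ has degree less than $-2M$ in $X$. Decomposing $PR$
into partial fractions, we obtain
\begin{equation}\label{E:Residues}
 \cL(P)=\sum_{j=1}^{N}\cL_{j}(P)\quad\hbox{for }\deg P\leq2M-2,
 \qquad \cL_{j}(P):=\Res_{X=\alpha_{j}}(PR).
\end{equation}

For a formal Laurent series in $X-\alpha_{j}$ with finitely many negative powers,
write
\[ \Bigl\|\sum_{n}b_{n}(X-\alpha_{j})^{n}\Bigr\|_{j}
   :=\sup_{n}|b_{n}|_{v}\,\rho_{j}^{n}. \]
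Where it is finite, this is an ultrametric and submultiplicative norm. We have
$\|R_{j}\|_{j}\leq\rho_{j}^{d_{j}}$. For $j'\neq j$ we have
$\|(X-\alpha_{j'})^{\pm1}\|_{j}=\delta(j,j')^{\pm1}$. As $\rho_{j'}<\delta(j,j')$,
this gives $\|R_{j'}\|_{j}\leq\delta(j,j')^{d_{j'}}$. Consequently
\begin{equation}\label{E:Lj}
 |\cL_{j}(P)|_{v}\leq\rho_{j}\|PR\|_{j}\leq C\|P\|_{j},\qquad
 C:=\max_{j}\Bigl(\rho_{j}\prod_{j'=1}^{N}\delta(j,j')^{d_{j'}}\Bigr).
\end{equation}
The constant $C$ does not depend on $M$.

Consider the pairs $(j,n)$ with $1\leq j\leq N$ and $0\leq n<M$. Let $U$ be the
$M\times NM$ matrix whose entry in row $i$, for $0\leq i<M$, and column $(j,n)$ is
the coefficient of $Z^{n}$ in $(\alpha_{j}+\beta_{j}Z)^{i}$. Let $V$ be the block
diagonal $NM\times NM$ matrix whose $j$th block is
\[ \Bigl(\cL_{j}\bigl(((X-\alpha_{j})/\beta_{j})^{n+n'}\bigr)
   \Bigr)_{0\leq n,n'<M}. \]
Then $H_{M}=\det(UVU^{\mathrm{tr}})$ by (\ref{E:Residues}), and the entries of $V$
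have absolute value at most $C$ by (\ref{E:Lj}). By the Cauchy--Binet formula,
$H_{M}$ is a sum of products of one $M\times M$ minor of $V$ and two $M\times M$
minors of $U$. The minors of $V$ have absolute value at most $C^{M}$.

By multilinearity, the minor of $U$ with columns
$(j_{1},n_{1}),\ldots,(j_{M},n_{M})$ is the coefficient of
$Z_{1}^{n_{1}}\cdots Z_{M}^{n_{M}}$ in the Vandermonde determinant
\[ \det\bigl((\alpha_{j_{m}}+\beta_{j_{m}}Z_{m})^{i}\bigr)_{i,m}
   =\prod_{m<m'}\bigl(\alpha_{j_{m'}}-\alpha_{j_{m}}
   +\beta_{j_{m'}}Z_{m'}-\beta_{j_{m}}Z_{m}\bigr). \]
The coefficients of the factor indexed by $(m,m')$ have absolute value at most
$\delta(j_{m},j_{m'})$. So this minor has absolute value at most $W(\mathbf{j})$,
and the proposition follows.
\end{proof}

\subsection{A bound in terms of local heights}

We estimate Vandermonde determinants with a basis built from the iterates of $f$.
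This device is well known in arithmetic dynamics; see Baker~\cite{Ba06} and
Benedetto~\cite{Be07}.

\begin{lemma}\label{L:Vandermonde}
For $M\geq2$ and distinct $y_{1},\ldots,y_{M}\in\oKv$, we have
\[ \sum_{m<m'}\log|y_{m}-y_{m'}|_{v}\leq\binom{M}{2}\log c_{v}
   +\max_{\pi}\sum_{m=1}^{M}\pi(m)\lambda_{v}(y_{m})+O(M\log M). \]
Here $\pi$ runs over the bijections $\{1,\ldots,M\}\to\{0,\ldots,M-1\}$, and the
implied constant depends only on $\phi$ and $v$.
\end{lemma}

\begin{proof}
The leading coefficient of $f^{n}$ has absolute value $c_{v}^{1-Q^{n}}$. Let $f_{n}$
be $f^{n}$ divided by its leading coefficient, so that $f_{0}=X$. Since
$\log^{+}|\cdot|_{v}-\lambda_{v}$ is bounded, there is a constant $C_{1}\geq0$ with
\[ \log|f_{n}(y)|_{v}\leq Q^{n}\bigl(\lambda_{v}(y)+\log c_{v}\bigr)+C_{1} \]
for all $n$ and $y$. Write $i=\sum_{n}i_{n}Q^{n}$ with $0\leq i_{n}<Q$, and put
$P_{i}:=\prod_{n}f_{n}^{i_{n}}$. Then $P_{i}$ is monic of degree $i$, and for $i<M$
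we have
\[ \log|P_{i}(y)|_{v}\leq i\bigl(\lambda_{v}(y)+\log c_{v}\bigr)+O(\log M). \]
The Vandermonde determinant of the $y_{m}$ equals $\det(P_{i}(y_{m}))$. We expand
it and apply the ultrametric inequality.
\end{proof}

With the convention $\log0=-\infty$, we define
\[ \gamma_{v}:=\limsup_{M\to\infty}\frac{\log|H_{M}|_{v}}{M^{2}}-\log c_{v}. \]

\begin{proposition}\label{P:Local}
Let $B_{1},\ldots,B_{N}$ be an $\ell$-covering of $F$ at $v$. Then
\begin{equation}\label{E:Fin}
 \gamma_{v}\leq\max_{j}g_{j}.
\end{equation}
If $v$ is infinite, then we also have
\begin{align}
 \gamma_{v}&\leq Q\max_{j}g_{j}-\frac{1}{N},\label{E:InfMax}\\
 \gamma_{v}&\leq 2Q^{2}\sum_{j=1}^{N}g_{j}^{2}-\frac{1}{2N}.\label{E:InfQuad}
\end{align}
\end{proposition}

\begin{proof}
We take $(b,\kappa):=(1,1)$ to prove (\ref{E:Fin}), and $(b,\kappa):=(\theta,Q)$ to
prove the other two inequalities. In both cases $\lambda_{v}\leq\kappa g_{j}$ on
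$B(\alpha_{j},|b|_{v}\rho_{j})$; in the second case this is Lemma~\ref{L:Enlarge}.

Fix $\mathbf{j}\in\{1,\ldots,N\}^{M}$, and let $M_{j}$ be the number of $m$ with
$j_{m}=j$. Consider the points
\[ y_{m}:=\alpha_{j_{m}}+b\beta_{j_{m}}z_{m},\qquad |z_{m}|_{v}\leq1. \]
They satisfy $\lambda_{v}(y_{m})\leq\kappa g_{j_{m}}$. Each difference
$y_{m}-y_{m'}$ with $m\neq m'$ is an affine form in $z_{1},\ldots,z_{M}$. Divided by
a coefficient of largest absolute value, it has nonzero reduction. The residue
field of $\oKv$ is infinite, so we can choose the $z_{m}$ such that none of these
reductions vanishes. Then
\[ |y_{m}-y_{m'}|_{v}=\max\bigl\{|\alpha_{j_{m}}-\alpha_{j_{m'}}|_{v},\
   |b|_{v}\rho_{j_{m}},\ |b|_{v}\rho_{j_{m'}}\bigr\}. \]
This is at least $\delta(j_{m},j_{m'})$, and it equals
$|b|_{v}\,\delta(j_{m},j_{m'})$ when $j_{m}=j_{m'}$. Therefore
\[ \log W(\mathbf{j})\leq\sum_{m<m'}\log|y_{m}-y_{m'}|_{v}
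   -\log|b|_{v}\sum_{j=1}^{N}\binom{M_{j}}{2}. \]
By Lemma~\ref{L:Vandermonde} we obtain, uniformly in $\mathbf{j}$,
\begin{equation}\label{E:W}
 2\log W(\mathbf{j})-M^{2}\log c_{v}\leq
 \kappa T-\log|b|_{v}\sum_{j=1}^{N}M_{j}^{2}+O(M\log M),
\end{equation}
where $T:=2\max_{\pi}\sum_{m}\pi(m)g_{j_{m}}$. In view of
Proposition~\ref{P:Polya}, it remains to bound the right hand side of (\ref{E:W}).

We have
\[ T\leq M^{2}\max_{j}g_{j}\qquad\hbox{and}\qquad
   \sum_{j}M_{j}^{2}\geq M^{2}/N. \]
For $b=1$ this gives (\ref{E:Fin}). For $b=\theta$ we have $\log|b|_{v}=1$, and it
gives (\ref{E:InfMax}).

Finally, we also have $T\leq2M\sum_{j}M_{j}g_{j}$. The inequality
$2QMM_{j}g_{j}\leq2Q^{2}M^{2}g_{j}^{2}+M_{j}^{2}/2$ then yields
\[ QT-\sum_{j}M_{j}^{2}
   \leq2Q^{2}M^{2}\sum_{j}g_{j}^{2}-\frac{1}{2}\sum_{j}M_{j}^{2}
   \leq M^{2}\Bigl(2Q^{2}\sum_{j}g_{j}^{2}-\frac{1}{2N}\Bigr). \]
This proves (\ref{E:InfQuad}).
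\end{proof}

\section{The Schinzel--Zassenhaus inequality for imaginary points}\label{S:Main}

\subsection{The main theorem}

\begin{theorem}\label{T:Main}
Let $\phi$ be a Drinfeld $\FF_{q}[t]$-module of generic characteristic and rank $r$
over a finite extension $K$ of $k$. Let $\ell\geq2$ be prime to $p$, and let
$x\in\oK$ be an $\ell$-imaginary point of degree $D$ over $K$.
\begin{enumerate}
\item[(i)] We have
\[ q^{r}\sum_{v\mid\infty}n_{v}\Lambda_{v}(x)
   +\sum_{v\nmid\infty}n_{v}\Lambda_{v}(x)\geq\frac{\ell}{D}. \]
In particular $x$ is not a torsion point, and $\hmax(x)\geq\ell/(q^{r}D)$.
\item[(ii)] If $x$ is integral, then
\[ \frac{1}{D}\sum_{v\mid\infty}n_{v}\sum_{i=1}^{D}\lambda_{v}(x_{v,i})^{2}
   \geq\Bigl(\frac{\ell}{2q^{r}D}\Bigr)^{2}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S'\supseteq S$ be a finite set of places outside of which $c_{v}=1$ and $F$ has
integral coefficients. By Lemma~\ref{L:Nonzero} and the product formula, there are
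infinitely many $M$ with
\[ \sum_{v\in S'}n_{v}\log|H_{M}|_{v}\geq0. \]
We divide by $M^{2}$ and let $M$ tend to infinity through these values. Using
(\ref{E:Weights}), we find
\begin{equation}\label{E:Global}
 \sum_{v\in S'}n_{v}\gamma_{v}\geq0.
\end{equation}
At each $v\in S'$ take the covering of Proposition~\ref{P:Cover}, and denote its data
by $N_{v}$ and $g_{v,j}$. Thus $N_{v}\leq D/\ell$ and
$\max_{j}g_{v,j}=\Lambda_{v}(x)$.

(i) We insert (\ref{E:Fin}) at the finite places and (\ref{E:InfMax}) at the
infinite places into (\ref{E:Global}). This gives
\[ Q\sum_{v\mid\infty}n_{v}\Lambda_{v}(x)+\sum_{v\nmid\infty}n_{v}\Lambda_{v}(x)
   \geq\sum_{v\mid\infty}\frac{n_{v}}{N_{v}}\geq\frac{\ell}{D}. \]
All local heights of a torsion point vanish, so $x$ is not a torsion point.

(ii) Now (\ref{E:Fin}) gives $\gamma_{v}\leq0$ at the finite places. Using
(\ref{E:InfQuad}) at the infinite places, we get
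\begin{equation}\label{E:Squares}
 \sum_{v\mid\infty}n_{v}\sum_{j}g_{v,j}^{2}
 \geq\frac{1}{4Q^{2}}\sum_{v\mid\infty}\frac{n_{v}}{N_{v}}
 \geq\frac{\ell}{4Q^{2}D}.
\end{equation}
By the last assertion of Proposition~\ref{P:Cover}, we have
$\sum_{i}\lambda_{v}(x_{v,i})^{2}\geq\ell\sum_{j}g_{v,j}^{2}$ for $v\mid\infty$. The
claim follows.
\end{proof}

\begin{corollary}\label{C:Height}
Suppose that $\phi$ has potentially good reduction at every finite place. Then each
$\ell$-imaginary point $x$ of degree $D$ satisfies
\[ \hh(x)\geq\frac{1}{q^{r}[K:k]\,D^{3/2}}. \]
\end{corollary}

\begin{proof}
Suppose first that $\Lambda_{v}(x)>0$ at a finite place $v$. Let $e_{v}$ be the
ramification index of $v$ over $k$, and write $F=\sum_{n}F_{n}X^{D-n}$. By
(\ref{E:Good}) and Gauss's lemma,
\[ \sum_{i}\lambda_{v}(x_{v,i})=\max_{n}\bigl(\log|F_{n}|_{v}-n\log c_{v}\bigr). \]
This is a positive element of $\frac{1}{(Q-1)e_{v}}\ZZ$. As $n_{v}\geq e_{v}/[K:k]$,
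we get $D\hh(x)\geq1/((Q-1)[K:k])$, which is more than we need.

Suppose now that $x$ is integral, and put
$s:=\sum_{v\mid\infty}n_{v}\sum_{j}g_{v,j}$. Since $n_{v}\geq1/[K:k]$, inequality
(\ref{E:Squares}) gives
\[ [K:k]\,s^{2}\geq\sum_{v\mid\infty}n_{v}\sum_{j}g_{v,j}^{2}
   \geq\frac{\ell}{4Q^{2}D}. \]
Proposition~\ref{P:Cover} gives $D\hh(x)\geq\ell s$. The result follows because
$\ell^{3/2}>2$.
\end{proof}

As usual, a bound of order $1/D$ limits the factorization of division polynomials.
The Galois groups of these polynomials are described in general by Pink's Kummer
theory~\cite{Pi16}. For imaginary points we obtain an explicit bound.

\begin{corollary}\label{C:Division}
Let $x_{0}$ be an $\ell$-imaginary point of degree $D_{0}$, and let
$0\neq a\in\FF_{q}[t]$. Then every root of $\phi_{a}(X)-x_{0}$ is $\ell$-imaginary,
and this polynomial has at most $q^{r}D_{0}\hmax(x_{0})/\ell$ irreducible factors
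over $K(x_{0})$.
\end{corollary}

\begin{proof}
Let $\phi_{a}(x)=x_{0}$. At each place, $\phi_{a}$ maps the conjugates of $x$ onto
those of $x_{0}$. If $v\in S$ and $y\in\oKv$ is a conjugate of $x$, then the field
$K_{v}(\phi[t])(y)$ contains $\phi_{a}(y)$. So its degree over $K_{v}(\phi[t])$ is
divisible by $\ell$, and $x$ is $\ell$-imaginary. By (\ref{E:Homog}) we have
$\hmax(x)=Q^{-\deg a}\hmax(x_{0})$. Theorem~\ref{T:Main} now gives
\[ [K(x):K(x_{0})]\geq\frac{\ell\,Q^{\deg a}}{Q\,D_{0}\,\hmax(x_{0})}. \]
Since $\phi_{a}(X)-x_{0}$ has degree $Q^{\deg a}$, the bound follows.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{P:Sharp}
Let $r\geq1$, and let $\ell\geq2$ be prime to $p$. Let $K=\FF_{Q}(\theta)$ and
$\phi_{t}(X)=\theta X+X^{Q}$. For every $n\geq0$ there is an integral
$\ell$-imaginary point $x_{n}$ of degree $D=\ell Q^{n}$ with
\[ \hh(x_{n})=\hmax(x_{n})=\frac{\ell}{q^{r}D}. \]
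\end{proposition}

\begin{proof}
Here $S$ consists of the unique infinite place $v$ of $K$. The field
$K_{v}(\phi[t])=K_{v}((-\theta)^{1/(Q-1)})$ has residue field $\FF_{Q}$. Hence a
generator $x_{0}$ of $\FF_{Q^{\ell}}$ over $\FF_{Q}$ is $\ell$-imaginary of degree
$\ell$. It is clearly integral.

Let $y$ be a conjugate of $x_{0}$, and put $z:=f(y)=\theta y+y^{Q}$. Then
$|z|_{v}=q$ and
\[ |f(z)|_{v}=|z|_{v}\,|z^{Q-1}+\theta|_{v}=q^{Q}, \]
where for $Q=2$ we use $y\neq1$. As $|f(w)|_{v}=|w|_{v}^{Q}$ for $|w|_{v}>q$, it
follows that $\lambda_{v}(f(z))=Q$. Thus $\lambda_{v}(y)=1/Q$.

Choose $x_{n}$ with $f^{n}(x_{n})=x_{0}$. It is $\ell$-imaginary by
Corollary~\ref{C:Division}. By (\ref{E:Homog}) it is integral, and all of its
conjugates have local height $Q^{-n-1}$ at $v$. So
$\hh(x_{n})=\hmax(x_{n})=Q^{-n-1}$. Its degree is at most $\ell Q^{n}$ by
construction, and at least $\ell Q^{n}$ by Theorem~\ref{T:Main}(i).
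\end{proof}

\begin{remark}
Thus the constant in (\ref{E:IntroMain}) cannot be improved, and the constant in
(\ref{E:IntroQuad}) cannot be improved by more than a factor $2$.
\end{remark}

\begin{remark}
The hypothesis that $x$ is imaginary enters only through $\ell\mid D$ and
Proposition~\ref{P:Cover}. For a general point, a disc of small local height may
contain a number of conjugates that is not divisible by $\ell$. Then $F^{1/\ell}$ has
nontrivial monodromy around that disc, and Proposition~\ref{P:Polya} is not
available. This is why our argument does not prove (\ref{E:SZ}) for all non-torsion
points.
\end{remark}

\end{document}
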